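# Localisation of the Response to Antigen in an Immune Network Model with Threshold and an Arbitrary Number of Degrees of Freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Itaya and Uezu found numerically that a recognition threshold weakens the spread of a disturbance through three units of the Varela immune network, and asked whether it localises the response in larger systems. We answer this question for networks of any size. We first bound all antibody and B-cell concentrations independently of time, network size, antigen dose and constant antigen input rate. For loosely connected units, whether stationary, periodic or chaotic, we then prove that the threshold confines the response exactly to a percolation cluster. For resting networks with widely spread random affinities, we prove exact localisation without any division into units. Finally, we show that a threshold just above the resting level can itself cause global spreading.

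**Introduction**

Lymphocytes are active even in the absence of foreign antigens. Jerne [1] attributed this to mutual recognition among antibodies, and Varela et al. [2] expressed the idea as differential equations for antibodies and B-cells. A standing objection to such models is that a local stimulus may percolate through the whole network [3,4].

Weisbuch, De Boer and Perelson [5] found localised steady states on Cayley trees. Anderson, Neumann and Perelson [6] included antibody dynamics and showed, by approximate analysis and simulation, that these states can coexist with percolating and chaotic attractors. The existence of a localised state therefore does not ensure that an actual response stays local. In general networks, MacKay and Sepulchre [7] proved that steady states persist under weak coupling. Ashwin, Bick and Poignard [8] studied couplings that switch off in part of the phase space, and we borrow their idea of an effective coupling graph.

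Itaya and Uezu [9] added a concentration threshold to the Varela model. In Ref. [10] they simulated a chain of three 3-clone units, observed that a threshold between units can reduce the disturbance, and left larger systems open. We know of no result for this model that controls a whole response in a network of arbitrary size. The difficulty is that stimulated clones grow exponentially, so even a very weak link may come to carry a large signal.

In the first part of this paper we bound that growth. In the second part we treat any number of loosely connected units. In the third part we treat networks that have no units.

**Model**

The clones $i=1,\dots,N$ are the vertices of a simple graph of degree at most $\Delta$. Each link has an affinity $0<m_{ij}=m_{ji}\le\bar m$. The concentrations $f_i$ of antibodies, $b_i$ of B-cells and $A$ of antigen obey

$$\dot f_i=-K_1\sigma_if_i-K_2f_i+K_3Mat(\sigma_i)b_i,\tag{1}$$

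$$\dot b_i=r(\sigma_i)b_i+K_6,\qquad r(\sigma)=K_5Prol(\sigma)-K_4,\tag{2}$$

$$\dot A=-K_1\sigma_AA+K_7,\qquad \sigma_A=\sum_i l_i'\,\Theta(f_i-\kappa_A)f_i,\tag{3}$$

with the sensitivities

$$\sigma_i=\sum_jm_{ij}\Theta(f_j-\kappa_{ij})f_j+l_i\Theta(A-\kappa_A)A .\tag{4}$$

Here $K_1,\dots,K_6>0$, $\Theta$ is the Heaviside function, and all thresholds lie in $[0,\bar\kappa]$. The numbers $l_i,l_i'$ are positive on the set $I$ of clones that recognise the antigen, and zero elsewhere.

Case 2 of Ref. [10] is $I=\{1\}$, $l_1=s_A$, $l_1'=1$. In Case 1, $I=\{2,3\}$, and these two clones apply the threshold to $f_1+A$. Theorems 1 and 2 cover this variant too. For clones in $I$, their proofs use only that each term of (4) lies between zero and its unthresholded value, and is present in full when its concentration exceeds $\bar\kappa$.

We assume that $Mat$ and $Prol$ are smooth on $[0,\infty)$ and that

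$$0<Mat(\sigma)\le M(1+\sigma)^{-5}\ \ (\sigma>0),\qquad r(0)<0,\qquad \lim_{\sigma\to\infty}Prol(\sigma)=0.\tag{5}$$

The tanh and log-normal profiles of Refs. [9,10] qualify whenever $Mat$ is positive and unstimulated clones do not grow. An unstimulated clone has the resting state $b^0=K_6/|r(0)|$, $f^0=K_3Mat(0)b^0/K_2$.

Where the argument of a $\Theta$ vanishes, we allow any convex combination, with measurable weights, of the right-hand sides obtained with $\Theta=0$ and $\Theta=1$. This includes ordinary and sliding solutions. The right-hand side is then upper semicontinuous with compact convex values. Hence solutions exist, and a uniform limit of approximate solutions with vanishing errors is a solution [11]. Our results hold for every non-negative solution.

Put $z_i=\max(f_i,b_i)$ and assume $z_i(0)\le Z$. The dose $A(0)$ is arbitrary. Define

$$D=\begin{cases}1&\text{if $K_7\ge0$ is constant, however large, as in Ref. [10]},\\ (1+K)^{3/2}&\text{if $K_7(t)$ varies in $[0,K]$}.\end{cases}$$

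Constants may depend on $K_1,\dots,K_6$, $Mat$, $Prol$, $\Delta$, $\bar m$, $\bar\kappa$, $Z$ and $(l_i,l_i')_{i\in I}$. They never depend on $N$, the graph, time, $A(0)$ or $K_7$.

**Networks with or without Threshold**

First, let us see how large a clone can be made by its neighbours.

**Lemma.** *There are constants $0<c\le1$ and $C>\max(1,Z,\bar m)$ with the following property. If $z_j\le B_j$ on $[0,T]$ for every neighbour $j$ of $i$, then on $[0,T]$*

$$z_i<CQ_i,\qquad Q_i=\max\Big\{D_i,\ \max_{j:\ m_{ij}B_j>c}B_j^{2/3}m_{ij}^{-1/3}\Big\},\tag{6}$$

*where $D_i=D$ for $i\in I$ and $D_i=1$ otherwise.*

The statement remains true if $c$ is decreased. The idea is that a large clone, when stimulated, soon suppresses whatever stimulates it.

*Proof.* By (5) we can fix a window $W=[\sigma_-,\sigma_+]\subset(0,\infty)$ and $R,\gamma>0$ such that $r\le R$ everywhere and $r\le-\gamma$ outside $W$. Put

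$$\mu=\min_WMat>0,\qquad c=\min\{1,\ \sigma_-/(2\Delta+2)\}.$$

We write $f,b$ for $f_i,b_i$. In Steps 1–4 we assume $K_7(t)\le K$ and take $D=(1+K)^{3/2}$.

The *partners* of $i$ are its neighbours and, if $i\in I$, the antigen. Put $v_j=m_{ij}f_j$ and $v_A=l_iA$, and let $v$ be the sum over all partners. Then $\sigma_i\le v$, and $v-\sigma_i$ is bounded by a constant. Let $w(t)$ be the indicator of $\sigma_i\in W$; for a convex combination, let it be the total weight of the values in $W$. Almost everywhere,

$$\dot b\le[-\gamma+(R+\gamma)w]b+K_6,\qquad \dot f\ge-(K_1v+K_2)f+K_3\mu wb.\tag{7}$$

Moreover, $w>0$ implies $\sigma_-\le v\le V$ for a constant $V>c$.

*Step 1: suppression.* Put $X_j=m_{ij}B_j$ and $X_A=1+K$. A neighbour with $X_j\le c$ has $v_j\le c$ throughout. Call all other partners *strong*. They satisfy $\dot v_j\le C_1X_j$ with a constant $C_1$. Define

$$F_j=C_2X_j^{1/6}/m_{ij},\qquad F_A=C_2X_A .$$

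Given $\lambda>0$, we can take $C_2$ so large that, for every strong partner,

$$f\ge F_j/2\ \text{ and }\ v_j\ge c\quad\Longrightarrow\quad\dot v_j\le-\lambda v_j.\tag{8}$$

Indeed, for large $C_2$ we have $F_j/2>\bar\kappa$. Symmetry of the affinities then gives $\sigma_j\ge m_{ij}f\ge C_2X_j^{1/6}/2$ for a neighbour, so

$$\dot v_j\le-\sigma_j\big(K_1v_j-K_3MX_j\sigma_j^{-6}\big)\le-\sigma_j\big(K_1v_j-64K_3MC_2^{-6}\big)\le-\tfrac14K_1C_2c^{1/6}v_j .$$

For the antigen, (8) follows from $\dot v_A\le-\frac12K_1l_i'C_2(1+K)v_A+l_iK$.

*Step 2: short intervals.* Number the strong partners so that $F_1\le\dots\le F_q$, and put $F_0=0$, $F_{q+1}=\infty$. Say that a time is of *class $k$* if $v\le V$ and $F_k\le f<F_{k+1}$. Every time with $w>0$ has a class. Put $Y_k=\max(1,X_{k+1},\dots,X_q)$, so that $Y_q=1$.

Let $t_0$ be of class $k$. As long as $f\ge F_k/2$, (8) applies to partners $1,\dots,k$, and hence

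$$v(t)\le V+(\Delta+1)\,[c+C_1Y_k(t-t_0)].$$

There is thus a constant $h>0$, independent of $\lambda$, such that

$$\int_{t_0}^t(K_1v+K_2)\,dt'\le\tfrac12\qquad\text{for }t_0\le t\le \min(T,\ t_0+hY_k^{-1/2}).\tag{9}$$

By (7), this gives $f(t)\ge e^{-1/2}F_k$. Since $e^{-1/2}>1/2$, the condition $f\ge F_k/2$ cannot fail on this interval.

*Step 3: time spent in the window.* Let $J\subset[0,T]$ be an interval of length $h$ on which $b\ge\beta$.

After the first time $t_0$ of class $q$ in $J$, Step 2 and (8) give $v_j\le\max(c,Ve^{-\lambda(t-t_0)})$ for all partners until the end of $J$. Since $(\Delta+1)c<\sigma_-$, class $q$ contributes at most $\lambda^{-1}\ln(V/c)$ to $\int_Jw$.

For $k<q$, cut $J$ into at most $2Y_k^{1/2}$ pieces of length at most $hY_k^{-1/2}$. The function $g=\min(f,F_{k+1})$ satisfies, almost everywhere,

$$\dot g\ge-(K_1v+K_2)F_{k+1}+K_3\mu\beta\,w\,\mathbf 1_{\{f<F_{k+1}\}} .$$

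Integrate from any time of class $k$ to the end of its piece, and use (9) and $0\le g\le F_{k+1}$. It follows that class $k$ contributes at most $3F_{k+1}/(2K_3\mu\beta)$ per piece. By the ordering of the $F_j$,

$$F_{k+1}Y_k^{1/2}\le\max_{1\le j\le q}F_j\max(1,X_j)^{1/2}\le C_2c^{-1/2}Q_i .$$

Summing over pieces and classes, we obtain

$$\int_Jw\,dt\le\frac{\ln(V/c)}{\lambda}+\frac{3(\Delta+1)C_2}{K_3\mu c^{1/2}}\,\frac{Q_i}{\beta}.\tag{10}$$

*Step 4: the bound.* Choose first $\lambda$, and then $\beta=C_3Q_i$, so that the right side of (10) is at most $\gamma h/[2(R+\gamma)]$ and $\beta\ge\max(Z,2K_6/\gamma)$. By (7), $\ln b$ has no net increase across $J$.

Every excursion of $b$ above $\beta$ starts at $\beta$. Up to any given time, it consists of such intervals $J$ and a remainder shorter than $h$. Hence $b\le\beta e^{(R+\gamma)h}$. Equation (1) gives $f\le\max(Z,K_3M\sup b/K_2)$, and (6) follows.

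*Step 5: constant input.* It remains to replace $D$ by 1 for $i\in I$ when $K_7$ is constant. Fix $A_1>\bar\kappa$ with $l_iA_1>\sigma_+$ for all $i\in I$, and put

$$b^*=\max\{(Z+K_6)e^R,\ K_6/\gamma\},\qquad f^*=\max\{Z,\ K_3Mb^*/K_2\},$$

$$K^*=A_1\Big(1+2K_1f^*\sum_il_i'\Big).$$

If $K_7\le K^*$, absorb $(1+K^*)^{3/2}$ into $C$.

Let $K_7>K^*$. As long as $f_i\le2f^*$ on $I$, we have $\dot A\ge A_1$ whenever $A\le A_1$. Thus for $t\ge1$ we have $A\ge A_1$, and $\sigma_i>\sigma_+$ on $I$. This gives $b_i\le b^*$ and $f_i\le f^*$ on $I$. The level $2f^*$ is therefore never reached, and these bounds hold for all time. ∎

Call a family $(B_i)$ a *barrier* if $B_i\ge CQ_i$ for all $i$. For a barrier, $z_i(t)<B_i$ at all times, because (6) excludes a first time of equality.

**Theorem 1.** *Let $m>0$ and $B_*=C^3\max(1,1/m)$. Suppose that each affinity is either at least $m$ or at most $c/(B_*D)$. Then a clone at distance $d$ from $I$ satisfies*

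$$z_i(t)<B_*D^{(2/3)^d}\qquad\text{for all }t\ge0 .\tag{11}$$

*Proof.* Let $B_i$ be the right side of (11). Then $B_i\ge CD_i$, and links of the second kind do not enter $Q_i$. A neighbour $j$ is at distance at least $d-1$ from $I$. For a link of the first kind, therefore,

$$CB_j^{2/3}m_{ij}^{-1/3}\le Cm^{-1/3}B_*^{2/3}D^{(2/3)^d}\le B_i .$$

So $(B_i)$ is a barrier. ∎

Thus a single ceiling $B_*$ serves for all doses and all constant input rates. For a varying input, the bound falls to $2B_*$ within a distance of order $\ln\ln K$.

**Loosely Connected Units**

Next, let the clones be divided into units of finitely many types, such as the closed 3-clone system. Internal affinities are at least $m$, and internal thresholds may be present or absent. Links between units have affinity at most $s_U$ and threshold $\kappa_U$. The number and arrangement of the units are arbitrary. The antigen invades one unit $u_0\supset I$.

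To every other unit $u$ we assign an attractor $\mathcal A_u$ of the isolated unit, taken from a finite list. By an attractor we mean a compact, Lyapunov stable set that attracts a neighbourhood uniformly. Let $\hat f_j$ be the maximum of $f_j$ on the attractor of its unit.

A link between units is *open from $j$ to $i$* if $j\in u_0$ or $\hat f_j\ge\kappa_U$. The *cluster* $\mathcal C$ consists of $u_0$ and all units reachable from it along open links.

**Theorem 2.** *For every $\varepsilon>0$ there are $\eta,s_*>0$, depending also on the unit types, the attractors and $\kappa_U$, with the following properties. Suppose that $s_UD\le s_*$ and that each $u\ne u_0$ starts within $\eta$ of $\mathcal A_u$.*

*(a) Each $u\neq u_0$ stays within $\varepsilon$ of $\mathcal A_u$ for all time.*

*(b) The units outside $\mathcal C$ obey the equations of the network from which $\mathcal C$ and the antigen are deleted. If these equations have a unique solution, the antigen has no effect at all on those units, even on their phases.*

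*(c) Suppose further that:*

- *there are no internal thresholds;*
- *either $\kappa_U=0$, or on each attractor $\dot f_j\ne0$ wherever a clone with an outside link has $f_j=\kappa_U$;*
- *near the attractors the isolated flows satisfy $|\phi_t(x)-\phi_t(y)|\le\Lambda e^{\omega_0t}|x-y|$ for $t\geq0$.*

*Fix $\omega\ge0$ with $\omega>\omega_0$. Let $x$ and $y$ be solutions with and without antigen, from the same initial state of the clones. After decreasing $\eta$ and $s_*$, there is a constant $C'$ such that a unit at distance $d\ge1$ from $u_0$, counted in units, satisfies*

$$|x_u(t)-y_u(t)|\le D\,e^{\omega t}(C's_U)^d .\tag{12}$$

Some $\omega_0$ always exists, by Gronwall's inequality. For linearly stable fixed points $\omega_0<0$, so (12) holds uniformly in time. For linearly stable limit cycles $\omega_0=0$, so any $\omega>0$ is allowed.

*Proof.* (a) Take $s_*\le c/B_*$. By Theorem 1, other units contribute at most $\Delta B_*s_*$ to any sensitivity, whatever happens in $u_0$. We can now use Malkin's classical argument for stability under persistent perturbations.

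Choose $\eta$ and $\tau$ so that isolated solutions starting within $\eta$ of $\mathcal A_u$ stay within $\varepsilon/2$, and are within $\eta/2$ at time $\tau$. For small $s_*$, perturbed solutions starting within $\eta$ stay at distance less than $\varepsilon$ up to time $\tau$, and are within $\eta$ at time $\tau$. Otherwise take counterexamples with $s_*\to0$, stopped on reaching distance $\varepsilon$. By the Arzelà–Ascoli theorem a subsequence converges to an isolated solution, contradicting the choice of $\eta$ and $\tau$. Repeating the statement on successive intervals proves (a).

(b) Decrease $\varepsilon$ below each of the finitely many positive values of $\kappa_U-\hat f_j$. By (a), a link that is not open never transmits. No open link leaves $\mathcal C$, so no term from $\mathcal C$ enters the remaining equations.

(c) We iterate over distance, as is usual for propagation bounds [12]. Choose $\tau$ with $\Lambda e^{\omega_0\tau}\le e^{\omega\tau}/4$. Let $E_d$ be the supremum of $e^{-\omega t}|x_u-y_u|$ over all times and all units at distance at least $d$. It is finite by (a).

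Each $u\ne u_0$ obeys its isolated equations up to an error $O(s_UD)$. Comparing with the isolated flow over the last $\tau$ time units, or from time 0 if $t<\tau$, gives $E_1\le E_1/4+O(s_UD)$.

For a unit at distance at least 2, let $H$ and $\tilde H$ be the outside contributions to its sensitivities in the two solutions. For small $s_*$, the time-$\tau$ map with input $H$ is $C^1$-close to $\phi_\tau$. Gronwall's inequality then gives

$$|x_u-y_u|(t)\le\tfrac12e^{\omega\tau}|x_u-y_u|(t-\tau)+C_4\int_{t-\tau}^t|H-\tilde H|\,dt' .\tag{13}$$

For $t<\tau$ the first term is absent and the integral starts at 0.

Let $j$ be a clone sending input to $u$, and let $\zeta$ be the largest difference between its two antibody concentrations on this interval. If $\kappa_U=0$, its signals differ by at most $s_U\zeta$. If $\kappa_U>0$, they may differ by a further $s_U\kappa_U$, but only when $|f_j-\kappa_U|\le\zeta$.

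For small $\varepsilon$ and $s_*$, the crossing hypothesis and (a) show that $f_j$ traverses a fixed band around $\kappa_U$ monotonically, with speed bounded above and away from zero. The number of traversals in time $\tau$ is thus bounded, and $|f_j-\kappa_U|\le\zeta$ holds for a time $O(\zeta)$.

The integral in (13) is therefore $O(s_Ue^{\omega t}E_{d-1})$. Hence $E_d\le E_d/2+O(s_UE_{d-1})$, and (12) follows by induction. ∎

As an application, consider a chain of 3-clone units in the differentiating state (L, L, S), which has two long-pulse clones and one short-pulse clone. Ref. [9] finds numerically that this state is an attractor in which S has the smaller amplitude. Suppose that $\kappa_U$ exceeds the peak of S, and that the position of S is chosen uniformly and independently in each unit.

Each unit then blocks onward transmission with probability at least $1/3$. For small $s_U$, the response reaches distance $d$ with probability at most $(2/3)^{d-1}$. So **on average at most three units on each side are ever disturbed**, for any length of chain and any constant $K_7$. This holds even if the L clones cross the threshold in every cycle.

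**Networks at Rest**

Now we drop the division into units. Let every clone start at $(f^0,b^0)$, and let all links have a common threshold $\kappa$.

<u>A. Random affinities</u>

**Theorem 3.** *Let $\kappa>f^0$. Suppose that the variables $\ln m_{ij}\le\ln\bar m$ are independent for different links and have densities at most $\rho$. There is a constant $C''$, depending also on $\kappa$, such that for each $n\ge1$ the following holds with probability at least*

$$1-\Delta|I|\Big[C''\rho\Big(1+\frac{\ln D}{n}\Big)\Big]^n .\tag{14}$$

*For all antigen histories with the given $D$, no clone at distance greater than $n$ from $I$ ever reaches the threshold, and every clone at distance greater than $n+1$ stays exactly at rest.*

In particular, if $\rho\le1/(4C'')$, the exceptional probability is at most $\Delta|I|2^{-n}$ for all $n\ge\ln D$. The required spread of the affinities depends neither on the size of the network nor on the strength of the antigen.

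*Proof.* Suppose that a clone starts at rest and its sensitivity stays in $[0,\sigma_0]$, with $\sigma_0$ small. By (1) and (2),

$$f\le \frac{K_3K_6\max_{[0,\sigma_0]}Mat}{K_2\min_{[0,\sigma_0]}|r|}.$$

The right side tends to $f^0$ as $\sigma_0\to0$. Fix $\sigma_0$ so that it is less than $\kappa$, and decrease $c$ so that $\Delta c\le\sigma_0$.

*Step 1: a barrier built from walks.* For a link $\alpha$ put $p_\alpha=\ln(C^3/m_\alpha)\ge\ln C$, and let $\delta=\ln(C^3/c)$. A walk starts in $I$ at level $a_0=\ln(CD)$. At level $a$ it may cross $\alpha$ if $a>p_\alpha-\delta$, that is, if $m_\alpha e^a>c$. Its level then becomes

$$a'=p_\alpha+\tfrac23\max(a-p_\alpha,0).\tag{15}$$

Let $\Gamma\supset I$ be the set of clones reached by walks. For $i\in\Gamma$, let $\ln B_i$ be the supremum of the levels of walks ending at $i$. It is finite, since no level exceeds $\max(a_0,\max p_\alpha)$. Because

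$$e^{a'}\ge C\,(e^a)^{2/3}m_\alpha^{-1/3},$$

the family $(B_i)$ is a barrier for the network induced on $\Gamma$. Also, $m_{ij}B_j\le c$ whenever $j\in\Gamma$ and $i\notin\Gamma$.

Until a clone outside $\Gamma$ reaches $\kappa$, the network on $\Gamma$ evolves by itself and stays below this barrier. The sensitivities outside $\Gamma$ are then at most $\Delta c\le\sigma_0$, so no such clone ever reaches $\kappa$. A clone neither in $\Gamma$ nor adjacent to it has zero sensitivity and stays at rest.

*Step 2: long walks need similar affinities.* Suppose that $\Gamma$ contains a clone at distance greater than $n$ from $I$. Take a shortest allowed walk to it, and stop when it has used $n+1$ distinct links.

Call a step *rising* if $a\le p_\alpha$. A rising step gains less than $\delta$ and ends exactly at level $p_\alpha$. No link is used twice in the same direction for rising steps, since the walk could otherwise be shortened. All other steps lower the level. The total gain is thus at most $2(n+1)\delta\le4n\delta$. Levels are positive, so their total variation is at most $a_0+8n\delta$.

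By (15), each step satisfies $|p_\alpha-a|\le3|a'-a|$ and $|p_\alpha-a'|\le2|a'-a|$. The successive links $\alpha_k$ of the walk therefore satisfy

$$\sum_k|p_{\alpha_{k+1}}-p_{\alpha_k}|\le\ell,\qquad \ell=5(a_0+8n\delta).\tag{16}$$

*Step 3: counting.* Attach each link, other than the first, to the link crossed just before its first use. This gives a rooted tree whose $n+1$ nodes are links of the network. There are at most $\Delta|I|$ roots, $4^n$ shapes and $2\Delta$ choices for each further node.

For a fixed tree, condition on the value of $p$ at the root. The map from the other values to the $n$ differences along the tree has unit Jacobian, so these differences have joint density at most $\rho^n$. By (16), their absolute values sum to at most $\ell$. This region has volume $(2\ell)^n/n!\le(2e\ell/n)^n$. The factorial plays the same role as in accessibility percolation [13].

Hence $\Gamma$ extends beyond distance $n$ with probability at most

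$$\Delta|I|\,\big[80e\Delta\rho\,(8\delta+a_0/n)\big]^n .$$

This event depends only on the affinities and $D$, and (14) follows. ∎

<u>B. Equal affinities</u>

Lastly, we show that a threshold alone does not ensure localisation. Assume

$$Mat(0)>0,\qquad K_2Mat'(0)>K_1Mat(0),\qquad Prol'(0)>0.\tag{17}$$

The tanh profiles satisfy (17), for example, when their two flanks are equally steep and centred at positive $\sigma$, and $K_1/K_2$ is small. Under a small constant sensitivity $\sigma$, the antibody concentration tends to

$$\varphi(\sigma)=\frac{K_3K_6Mat(\sigma)}{(K_1\sigma+K_2)|r(\sigma)|},\qquad \varphi(0)=f^0,\quad\varphi'(0)>0 .$$

**Theorem 4.** *Assume (17), and take Case 2 with $\kappa_A=0$ and $A(0)=0$. There is a constant input $K_7>0$ such that, for all small $m$ and every connected network with all affinities equal to $m$:*

*(a) if $\kappa=0$, the disturbance at distance $d\geq1$ never exceeds $(C'm)^d$;*

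*(b) if $f^0<\kappa<\varphi(mf^0)$, the network stays at rest without antigen, whereas with antigen every clone satisfies $\liminf_{t\to\infty}f_i\ge\varphi(mf^0)$.*

*Proof.* Part (a) is Theorem 2(c) with single clones as units and $\omega=0$.

In (b), all sensitivities vanish without antigen. By (17), the right sides of (1) and (2) have positive $\sigma$-derivatives at rest. Choose $\sigma_0$ so small that a clone starting at rest, with sensitivity in $[0,\sigma_0]$, stays in a compact set where these derivatives are positive and $f^0/2<f<2f^0$.

Take $K_7=K_1f^0\sigma_0/(4s_A)$ and $m<\sigma_0/(8\Delta f^0)$. While all $f_i$ lie in $(f^0/2,2f^0)$, (3) gives $s_AA\le\sigma_0/2$, and antibodies add less than $\sigma_0/2$ to any sensitivity. These bounds therefore hold for all time. Equation (3) also gives $\liminf s_AA\ge\sigma_0/8>mf^0$.

Suppose that a clone has $\sigma_i\ge mf^0$ from some time on, as clone 1 does. Comparison with the constant sensitivity $mf^0$, first in (2) and then in (1), gives $\liminf f_i\ge\varphi(mf^0)>\kappa$. From some later time on, all its neighbours have sensitivity at least $m\kappa>mf^0$. Induction on the distance completes the proof. ∎

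Here the threshold turns an exponentially decaying disturbance into one of order $m$ at every distance. So $s_*$ in Theorem 2(b) must depend on the margin $\kappa_U-\hat f_j$, and the conclusion of Theorem 3 can fail for equal affinities.

**Discussion**

We have shown that a threshold localises the response in networks of any size, and does so exactly, in two situations. One is loosely connected units whose open links do not percolate. The other is resting networks with widely spread affinities. In both, mutual suppression limits the signal a clone can send, and the threshold stops the small remainder.

Theorem 2 also establishes a form of the network stability discussed in Ref. [10]. An antigen that destroys the invaded unit cannot move any other unit away from its attractor, and this needs no threshold. If all connecting clones peak above $\kappa_U$, the threshold closes no link. This is consistent with the absence of a clear effect of $\kappa_U$ in one of the two simulations of Ref. [10], where the connecting clones tended to be of type L.

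Three limitations remain. We have not evaluated the constants, so we do not claim that the simulated value $s_U=0.05$ lies in the proved range. The application to (L, L, S) relies on the numerical evidence for that attractor, although the theorems do not. Finally, for oscillating units inside $\mathcal C$, the bound (12) allows phase differences to accumulate, and we have not determined when they do.

**References**

[1] N. K. Jerne, Ann. Immunol. (Inst. Pasteur) **125C** (1974), 373.

[2] F. J. Varela, A. Coutinho, B. Dupire and N. M. Vaz, in *Theoretical Immunology*, Part II, ed. A. S. Perelson (Addison-Wesley, 1988), 359.

[3] R. J. De Boer and P. Hogeweg, Bull. Math. Biol. **51** (1989), 381.

[4] R. J. De Boer, M. C. Boerlijst, B. Sulzer and A. S. Perelson, Bull. Math. Biol. **58** (1996), 285.

[5] G. Weisbuch, R. J. De Boer and A. S. Perelson, J. Theor. Biol. **146** (1990), 483.

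[6] R. W. Anderson, A. U. Neumann and A. S. Perelson, Bull. Math. Biol. **55** (1993), 1091; arXiv:chao-dyn/9305001.

[7] R. S. MacKay and J.-A. Sepulchre, Physica D **82** (1995), 243.

[8] P. Ashwin, C. Bick and C. Poignard, arXiv:1904.00626 and arXiv:2107.07152.

[9] S. Itaya and T. Uezu, Prog. Theor. Phys. **104** (2000), 903; arXiv:nlin/0002033.

[10] S. Itaya and T. Uezu, arXiv:cond-mat/0106649.

[11] A. F. Filippov, *Differential Equations with Discontinuous Righthand Sides* (Kluwer, 1988), §7.

[12] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28** (1972), 251.

[13] S. Nowak and J. Krug, Europhys. Lett. **101** (2013), 66004.
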